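# Thompson's theorem for arbitrary bounded operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bounded operator $A$ on a separable complex Hilbert space, we determine the diagonals of the operators $UAV$ with $U,V$ unitary. Jasper, Loreaux and Weiss did this for unitary $A$, and for compact $A$ with unspecified kernel and cokernel. As a corollary we answer their question on diagonals of partial isometries.

## 1. Previous results and what is new

Hilbert spaces are complex and separable. For a bounded operator $A:H\to H'$, let $\mathcal T(A)$ be the set of families $(\langle Ae_i,f_i\rangle)_{i\in I}$, where $(e_i)$ and $(f_i)$ are orthonormal bases of $H$ and $H'$. When $H=H'$, these are the diagonals of the operators $UAV$. For self-adjoint $T$, let $\mathcal D(T)$ be the set of ordinary diagonals, those with $e_i=f_i$.

The following is known.

- Thompson [T], and Sing [S] in dimension two, determined $\mathcal T(A)$ for matrices. Luan and Tam [LT] give recent geometric proofs. Kennedy and Skoufranis [KS] proved an analogue for II$_1$ factors.
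- Jasper, Loreaux and Weiss [JLW] proved that $d$ is a diagonal of *some* compact operator with singular values $s$ if and only if $|d|$ is weakly majorized by $s$. They also determined the diagonals of unitaries, and asked for those of partial isometries [JLW, Question 6.2].
- Müller and Tomilov [MT] gave a sufficient condition of Blaschke type for sequences in the interior of the essential numerical range.
- For compact self-adjoint $T$, the set $\mathcal D(T)$ was determined by Kaftal and Weiss [KW], Loreaux and Weiss [LW], and Bownik and Jasper [BJ1, BJ3]. The last step was the solution of the kernel problem in [BJ3]; see also [Z, §10]. Noncompact self-adjoint operators are treated in [BJ2].

To my knowledge, $\mathcal T(A)$ was not known for any noncompact $A$ other than a multiple of a unitary, nor for a general fixed compact $A$.

**We determine $\mathcal T(A)$ for every bounded $A$.** No closure is taken, and all spectral multiplicities are prescribed. Continuous spectrum and nonzero index are allowed. Over complex scalars, both main theorems of [JLW] are special cases.

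## 2. The main theorem

Multiplying the $f_i$ by phases shows that $d\in\mathcal T(A)$ if and only if $|d|\in\mathcal T(A)$. We therefore assume $d\ge0$. It is necessary that $\dim H=\dim H'=|I|$, and Thompson's theorem covers the case where this number is finite.

### Sequences

For a nonnegative family $u$, let $\#u$ be the number of nonzero terms and $\Sigma_n(u)$ the supremum of the sums of at most $n$ terms. If $u$ is summable, put $R_n(u)=\sum u-\Sigma_n(u)$. A family is *null* if it is finite or tends to zero. For compact $T\ge0$, the sequence $s(T)$ lists the positive eigenvalues in nonincreasing order, padded with zeros if the rank is finite.

For null $u$, write $v\prec_w u$ if $\Sigma_n(v)\le\Sigma_n(u)$ for all $n$. Then $v$ is null, and the *excess* is
$$\operatorname{ex}(u,v)=\liminf_n\big(\Sigma_n(u)-\Sigma_n(v)\big)\in[0,\infty].$$
We have $\sum u=\sum v+\operatorname{ex}(u,v)$. Zero excess implies $\#v\ge\#u$.

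Let $u$ be a nonincreasing null sequence and $v\geq 0$ a null family with $\#v\ge\#u$. Define $Z_+(u,v)\subset\{0,1,\dots,\infty\}$ as follows.

- If $\#u<\infty$, then $Z_+(u,v)=\{\#v-\#u\}$.
- If $\#u=\infty$, then $k\in Z_+(u,v)$ when, for every integer $0\le q\le k$, there is a summable sequence $\gamma\ge0$ with
$$\Sigma_{n+q}(v)-\Sigma_n(u)\le\sum_{j>n}\gamma_ju_j\quad\text{for all large }n.\tag{1}$$

For summable $u,v$, define $Z_-(u,v)$ in the same way, with $R_n(u)-R_{n+q}(v)$ on the left of (1). The two sets agree when $\sum u=\sum v$.

### Data attached to $(A,d)$

Suppose $\dim H=\dim H'=|I|=\infty$. Let $S=|A|$. Let $E$ and $E'$ be the spectral measures of $|A|$ and $|A^*|$, and let $\alpha$ be the essential norm of $A$. Put
$$K=(S-\alpha)_+,\qquad B=(\alpha-S)_+,\qquad z=\dim\ker(S-\alpha),$$
$$p=(d-\alpha)_+,\qquad c=(\alpha-d)_+,\qquad z_0=|\{i:d_i=\alpha\}|.$$
The operator $K$ is compact. Put $a=s(K)$, $C=\sum c$ and $c_{\max}=\sup c$.

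**Theorem 1.** *If $d\in\mathcal T(A)$, then $p\prec_w a$. Assume this condition, and put $\sigma=\operatorname{ex}(a,p)$.*

**(A)** *Suppose $\alpha=0$. If $\sigma>0$, then $d\in\mathcal T(A)$. If $\sigma=0$, then $d\in\mathcal T(A)$ if and only if $\dim\ker A=\dim\ker A^*$ and $z\in z_0+Z_+(a,p)$.*

**(B)** *Suppose $\alpha>0$ and $\sigma+C<\infty$. Then $d\in\mathcal T(A)$ if and only if the following hold.*

- (i) *$\dim\ker A=\dim\ker A^*$, and $B$ is trace class. Put $b=s(B)$ and $\Delta=\sigma+C-\operatorname{tr}B$.*
- (ii) *$R_n(b)\le\sigma+R_n(c)$ for all $n\ge0$.*
- (iii) *$\Delta\ge2(c_{\max}-b_1)$, with strict inequality if $c\ne0$ and $E[0,\alpha]=0$.*
- (iv) *If $\sigma=0$, then $z\in z_0+Z_+(a,p)+Z_-(b,c)$.*

**(C)** *Suppose $\alpha>0$ and $\sigma+C=\infty$.*

- (C1) *If $\sigma>0$, then $d\in\mathcal T(A)$.*
- (C2) *If $\sigma=0$ and $\#a<\infty$, then $d\in\mathcal T(A)$ if and only if $\#p+z_0\le\#a+z$.*
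- (C3) *If $\sigma=0$ and $\#a=\infty$, then $d\in\mathcal T(A)$ if and only if $d^{t_*}\in\mathcal T(A_{t_*})$, where $(A_{t_*},d^{t_*})$ is the core defined below.*

**The core.** For $t\in[0,\infty]$, let $A_t:E[0,t]H\to E'[0,t]H'$ be the restriction of $A$, and let $d^t=(d_i)_{d_i\le t}$. A pair has *type* (C3) if it satisfies all the hypotheses of that case, including infinite dimensionality and $p\prec_wa$.

Put $t_0=\infty$. If $(A_{t_\xi},d^{t_\xi})$ has type (C3), let $t_{\xi+1}$ be the essential norm of $A_{t_\xi}$. At limit ordinals take the infimum. The $t_\xi$ decrease strictly, so at some first countable ordinal $\xi_*$ the pair is not of type (C3). Put $t_*=t_{\xi_*}$.

This recursion involves no choices. The core is decided by a dimension count, by Thompson's theorem, or by the other statements of Theorem 1. The empty family counts as a diagonal in dimension zero.

In (iii) we have $c_{\max}-b_1=\min\operatorname{spec}|A|-\inf d$. Thus (iii) is the general form of Thompson's last inequality.

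## 3. Tools

Write $A\sim A'$ if $A'=UAV$ with $U,V$ unitary. If $\dim\ker A=\dim\ker A^*$, then $A\sim|A|$, so $\mathcal D(|A|)\subset\mathcal T(A)$.

On $\ell^2(I)$ write $\operatorname{tr}_FT=\sum_{i\in F}\langle Te_i,e_i\rangle$. Ky Fan's inequality says that an $n$-dimensional compression of a compact $T\ge0$ has trace at most $\Sigma_n(s(T))$.

If $u\geq0$ is null and $v\ge0$ is summable, then
$$0\le\Sigma_n(u+v)-\Sigma_n(u)\le\sum v,\qquad \Sigma_n(u+v)-\Sigma_n(u)\longrightarrow\sum v.\tag{2}$$
The limit follows from $\Sigma_n(u+v)\ge\Sigma_{n-|F|}(u)+\sum_Fv$ for finite $F$. We use (2) to track excesses under summable changes.

We quote five results.

**(T)** [T]. Let $x,s\in[0,\infty)^N$. There is a matrix with singular values $s$ and diagonal $x$ if and only if $x\prec_ws$ and $\sum x-2\min x\le\sum s-2\min s$.

**(SH)** (Schur–Horn; [AK], [KW, Propositions 6.4 and 6.6]). Let $T\ge0$ be compact on $\ell^2(I)$. Let $x\ge0$ be indexed by $I$, with $x\prec_ws(T)$ and $\sum x=\operatorname{tr}T\le\infty$. Then $x\in\mathcal D(T)$ if $T$ has finite rank, or if $T$ is injective and all $x_i>0$.

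**(LW)** [LW, Corollary 3.5]. The same conclusion holds if $T$ has infinite rank and infinite-dimensional kernel, all $x_i>0$, and for each $q$ we have $\Sigma_{n+q}(x)\le\Sigma_n(s(T))$ for large $n$.

**(DD)** [BJ1, Proposition 8.3]. Let $x,y$ be strictly positive sequences tending to zero, with $x\prec_wy$ and $\sum x=\sum y$. If $T$ is self-adjoint and $y\in\mathcal D(T)$, then $x\in\mathcal D(T)$.

**(BJ)** (A case of [BJ1, Theorem 10.1]). Let $T$ be compact and self-adjoint in infinite dimensions, and let $x$ be a real sequence tending to zero. If $x_\pm\prec_ws(T_\pm)$ and the two excesses are equal and positive, then $x\in\mathcal D(T)$.

We also need the kernel criterion of [BJ3], which is not new. Since [BJ3] is a recent preprint, we prove the form we use. The compression idea and the use of the Kaftal–Weiss basis [KW, Example 6.11] come from [BJ3].

**Lemma 2.** *Let $T\ge0$ be compact of infinite rank on $\ell^2(I)$, let $\lambda=s(T)$, and let $0\le q\le\dim\ker T$ be an integer. There are a $q$-element set $F$ and a summable $\gamma\ge0$ such that*
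$$\operatorname{tr}_GT\le\Sigma_n(\lambda)+\sum_{j>n}\gamma_j\lambda_j\qquad\text{whenever }G\supset F,\ |G|=n+q.$$

*Proof.* Choose a $q$-dimensional subspace $W\subset\ker T$ and a set $F$ of $q$ coordinates that are linearly independent on $W$. Let $Q:\ell^2(I)\to\ell^2(I\setminus F)$ be the projection along $W$. Let $T_0$ be the compression of $T$ to $\ell^2(I\setminus F)$, and put $\mu=s(T_0)$.

Then $T=Q^*T_0Q$, and $QQ^*$ is the identity plus a positive operator of rank at most $q$. Taking norms of $n$-th exterior powers gives
$$\lambda_1\cdots\lambda_n\le\|Q\|^{2q}\mu_1\cdots\mu_n.$$
By min–max, $\mu_j=(1-\gamma_j)\lambda_j$ with $0\le\gamma_j\le1$. The displayed bound gives $\sum\gamma_j<\infty$.

Ky Fan's inequality gives $\operatorname{tr}_FT+\Sigma_n(\mu)\le\Sigma_{n+q}(\lambda)$. Letting $n\to\infty$ yields $\operatorname{tr}_FT\le\sum_j\gamma_j\lambda_j$. Now add $\operatorname{tr}_{G\setminus F}T\le\Sigma_n(\mu)$. ∎

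**Proposition 3.** *Let $T\ge0$ be compact and $\lambda=s(T)$. Let $x\prec_w\lambda$ be a strictly positive family with zero excess. Then $x\in\mathcal D(T)$ if and only if $k:=\dim\ker T\in Z_+(\lambda,x)$.*

*Proof.* For finite rank this is a dimension count together with (SH). Suppose the rank is infinite. Necessity follows from Lemma 2, because the index sets of the $n$ largest terms of $x$ exhaust $I$.

For sufficiency, the case $k=0$ is (SH). If $k=\infty$, then (1) with $q+1$ gives $\Sigma_{n+q+1}(x)\le\Sigma_{n+1}(\lambda)$ for large $n$, so (LW) applies.

Let $1\le k<\infty$. Take a strictly positive $\gamma$ satisfying (1) with $q=k$, and put $\theta_n=\sum_{j>n}\gamma_j\lambda_j$. Choose $N$ so that (1) holds for $n\ge N-1$ and $\sum_{j\ge N}\gamma_j<1/2$. For $n>N$ put
$$r_n=\frac{\gamma_n\lambda_n}{\lambda_n-\theta_n}\le2\gamma_n<1,\qquad\text{so that}\quad\theta_{n-1}=r_n\lambda_n+(1-r_n)\theta_n.$$
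Let $u_j$ be orthonormal eigenvectors for the $\lambda_j$, and let $w\in\ker T$ be a unit vector. For $n\ge N$ define unit vectors
$$v_n=\Big(\prod_{l>n}\sqrt{1-r_l}\Big)w+\sum_{j>n}\sqrt{r_j}\Big(\prod_{n<l<j}\sqrt{1-r_l}\Big)u_j.$$
Then $v_{n-1}=\sqrt{r_n}\,u_n+\sqrt{1-r_n}\,v_n$ and $v_n\to w$. The null sequences $\langle Tv_n,v_n\rangle$ and $\theta_n$ satisfy the same backward recursion, so they are equal.

For $n>N$ put $g_n=\sqrt{1-r_n}\,u_n-\sqrt{r_n}\,v_n$. The vectors $v_N,g_{N+1},\dots,g_n$ form an orthonormal basis of the span of $u_{N+1},\dots,u_n,v_n$. Hence $v_N$ and all the $g_n$ form an orthonormal basis of the closed span of $w$ and $(u_j)_{j>N}$. Also $\langle Tg_n,g_n\rangle=(1-\gamma_n)\lambda_n$.

Apply (SH) on the span of $v_N$ and $\ker T\ominus\mathbb Cw$. We obtain a strictly positive $y\in\mathcal D(T)$ consisting of $\lambda_1,\dots,\lambda_N$, the terms $(1-\gamma_n)\lambda_n$ for $n>N$, and $k$ copies of $\theta_N/k$. Thus $\sum y=\sum\lambda=\sum x$. Moreover:

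- For $n\le N$, we have $\Sigma_n(x)\le\Sigma_n(\lambda)\le\Sigma_n(y)$.
- For $N<n<N+k$, we have $\Sigma_n(x)\le\Sigma_{N-1}(\lambda)+\theta_{N-1}\le\Sigma_N(\lambda)\le\Sigma_n(y)$.
- For $n\ge N$, we have $\Sigma_{n+k}(x)\le\Sigma_n(\lambda)+\theta_n\le\Sigma_{n+k}(y)$.

So $x\prec_wy$, and (DD) applies. ∎

## 4. Necessity

Let $d\in\mathcal T(A)$. Identifying the two bases, we regard $A$ as an operator on $\ell^2(I)$ with diagonal $d$. Let $I_>,I_0,I_<$ be the sets where $d_i>\alpha$, $d_i=\alpha$, $d_i<\alpha$.

Let $A=VS$ be the polar decomposition. Put $S'=|A^*|$, $K'=(S'-\alpha)_+$ and $B'=(\alpha-S')_+$. Then $s(K')=a$. Define
$$Y=S+S'-A-A^*=(1-V)S(1-V^*)\ge0.$$
Taking diagonals gives
$$2(d_i-\alpha)=\langle(K+K')e_i,e_i\rangle-\langle(B+B'+Y)e_i,e_i\rangle.\tag{3}$$
Summing over finite subsets of $I_>$ and applying Ky Fan's inequality gives $p\prec_wa$.

The other necessary conditions rest on the following estimate.

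**Lemma 4.** *If $I_>\subset J\subset I$, then*
$$\operatorname{tr}_{I\setminus J}(K+K')+\operatorname{tr}_J(B+B'+Y)\le2\sigma+2\sum_{i\in J}c_i.\tag{4}$$

*Proof.* Let $F\subset J$ and $G\subset I\setminus J$ be finite. Let $F_n$ be the union of $F$ and a set of at most $n$ indices in $I_>$ realizing $\Sigma_n(p)$. By (3),
$$\begin{aligned}\operatorname{tr}_G(K+K')+\operatorname{tr}_F(B+B'+Y)&\le\operatorname{tr}_{G\cup F_n}(K+K')-2\sum_{F_n}(d_i-\alpha)\\&\le2\Sigma_{n+|F|+|G|}(a)-2\Sigma_n(p)+2\sum_Jc_i.\end{aligned}$$
Take the lower limit in $n$, using $a_n\to0$. Then take the supremum over $F$ and $G$. ∎

The next lemma extends the equality case in [JLW, §5]. Its self-adjoint counterpart is the decoupling of [BJ1].

**Lemma 5 (splitting).** *If $\sigma=0$, then*
$$A=(\alpha+K_1)\oplus\alpha1_{z_0}\oplus A_-\quad\text{on}\quad\ell^2(I_>)\oplus\ell^2(I_0)\oplus\ell^2(I_<),$$
*where $K_1\ge0$ is compact, $s(K_1)=a$ and $\|A_-\|\le\alpha$.*

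*Proof.* Let $P$ be the coordinate projection onto $J$, where $J=I_>$ or $J=I_>\cup I_0$. The right side of (4) vanishes. Hence $K=PKP$, $K'=PK'P$ and $BP=B'P=YP=0$.

From $YP=0$ we get $S^{1/2}(1-V^*)P=0$, so $A^*P=SP=\alpha P+K$. Since $Y$ is unchanged when $A$ is replaced by $A^*$, we also have $AP=\alpha P+K'$. Thus $P$ reduces $A$, and $PA=\alpha P+K$. On the complement $K$ vanishes, so $S\le\alpha$ there. ∎

**Necessity in (A).** If $\alpha=\sigma=0$, then $A=K_1\oplus0_{z_0}\ge0$. Its kernel and cokernel agree, and Proposition 3 applies to $K_1$.

**Necessity in (C2).** Lemma 5 places $\ell^2(I_>\cup I_0)$ inside the range of $E[\alpha,\infty)$. Compare dimensions.

**Necessity in (B).**

*(i).* By (4) with $J=I$, the operators $B,B',Y$ are trace class. Hence $S-\alpha=K-B$ and $S-A^*=S(1-V^*)$ are compact. So $A-\alpha$ is compact, and $A$ is Fredholm of index zero.

We may now take $V$ unitary. Then $B'=VBV^*$, and (4) gives
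$$\tfrac12\operatorname{tr}Y\le\Delta.\tag{5}$$

*(ii).* Obtain $J$ from $I$ by deleting at most $n$ indices of $I_<$ that realize $\Sigma_n(c)$. Both $\operatorname{tr}_JB$ and $\operatorname{tr}_JB'$ are at least $R_n(b)$. Now apply (4).

*(iii).* If $c_{\max}\le b_1$, then (5) suffices and the strictness clause does not apply. Otherwise put $m=\alpha-b_1$ and $S_0=S-m\ge0$. Choose $i$ with $d_i=\alpha-c_{\max}<m$, and set
$$e=e_i,\qquad v=\langle Ve,e\rangle,\qquad r=\langle S_0^{1/2}e,S_0^{1/2}V^*e\rangle.$$
Then $d_i=mv+r$, and
$$\tfrac12\operatorname{tr}Y=m\operatorname{tr}(1-\operatorname{Re}V)+\tfrac12\|S_0^{1/2}(1-V^*)\|_2^2.$$

Write $Ve=ve+\sqrt{1-|v|^2}\,h$ with a unit vector $h\perp e$. Bessel's inequality for $V^*h$ gives $|\langle Vh,h\rangle|\le|v|$. Hence
$$\operatorname{tr}(1-\operatorname{Re}V)\ge2-\operatorname{Re}v-|v|.$$
Also
$$\tfrac12\|S_0^{1/2}(1-V^*)\|_2^2\ge\tfrac12\|S_0^{1/2}e-S_0^{1/2}V^*e\|^2\ge|r|-\operatorname{Re}r.\tag{6}$$
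Since $m|v|-|r|\le d_i$, these estimates and (5) give
$$\Delta\ge2m-d_i-(m|v|-|r|)\ge2(m-d_i)=2(c_{\max}-b_1).$$

Suppose equality holds and $E[0,\alpha]=0$. Then $S_0$ is injective, and equality in the first step of (6) forces $V^*=1$ on $e^\perp$. So $V^*e$ is a unimodular multiple of $e$. This gives $d_i=\langle Se,e\rangle\ge m$, a contradiction.

*(iv).* In Lemma 5 put $B_1=\alpha-|A_-|$ and $B_1'=\alpha-|A_-^*|$. These positive operators are unitarily equivalent, since $A_-$ has index zero, and $s(B_1)=b$. We have
$$z=z_0+\dim\ker K_1+k,\qquad k=\dim\ker B_1.$$
Proposition 3 gives $\dim\ker K_1\in Z_+(a,p)$. If $\#b<\infty$, then $k=\#c-\#b$, as required.

Suppose $\#b=\infty$, and let $q\le k$ be an integer. Apply Lemma 2 to $B_1$ and $B_1'$, obtaining two finite sets and sequences $\gamma,\gamma'$. For large $n$, the index set $G$ of the $n+q$ largest terms of $c$ contains both finite sets. By (3), $2c_i\ge\langle(B_1+B_1')e_i,e_i\rangle$ on $I_<$. Summing over $I_<\setminus G$ gives
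$$R_{n+q}(c)\ge R_n(b)-\sum_{j>n}\tfrac12(\gamma_j+\gamma_j')b_j.$$
Thus $k\in Z_-(b,c)$. ∎

## 5. Three constructions

To prove sufficiency, we raise $d$ to a diagonal of $|A|$, or of a compression of $|A|$, and then lower it back by changing the two bases independently. In this section $I$ is countably infinite.

**Lemma 6 (raising).** *Let $T$ be compact and self-adjoint in infinite dimensions, with $T_-$ trace class. Let $x$ be a real null family on $I$ with $x_\pm\prec_ws(T_\pm)$, and let $\sigma_\pm$ be the excesses. Suppose that $\sigma_+>0$, that $\sigma_+\ge\sigma_-$, and that $\sigma_+<\infty$ or $T\ge0$. For every $\eta>0$ there is $y\in\mathcal D(T)$ with*
$$x\le y\le x+\eta,\qquad\sum(y-x)=\sigma_+-\sigma_-.$$

*Proof.* By (BJ) we may assume $r:=\sigma_+-\sigma_->0$. Put $\lambda=s(T_+)$ and $\delta_n=\Sigma_n(\lambda)-\Sigma_n(x_+)$.

Let $N\ge0$ be the last index with $\delta_N=0$. Then $\lambda_{N+1}>0$. If $N\geq1$, the $N$ largest terms of $x_+$ are at least $\lambda_N>0$, and by (SH) they form a diagonal of $\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. After splitting off this block, we may assume that the numbers $g_n=\inf_{j\ge n}\delta_j$, $n\ge1$, are positive. They increase to $\sigma_+$.

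Choose $0=r_0<r_1<\cdots$ increasing to $r$, with $r_1\le g_1$. Choose integers $0=n_0<n_1<\cdots$ with $g_{n_k}\ge r_{k+1}$ for $k\geq1$. Spread $r_k-r_{k-1}$ evenly over the integers in $(n_{k-1},n_k]$. If the $n_k$ grow fast enough, this gives a nonincreasing null sequence $\epsilon$ with
$$0<\epsilon_j\le\eta,\qquad\sum\epsilon=r,\qquad\Sigma_n(\epsilon)\le g_n.$$
Index $\epsilon$ by $I$ and put $y=x+\epsilon$. Then $y_\pm\prec_ws(T_\pm)$.

*Case 1: $T_-\ne0$.* By (2), the excesses of $y$ are $\sigma_+-\sum(y_+-x_+)$ and $\sigma_-+\sum(x_--y_-)$. They are equal. The second is positive: either $x_-\ne0$ and so $y_-\ne x_-$, or $x_-=0$ and $\sigma_-=\operatorname{tr}T_->0$. So (BJ) applies.

*Case 2: $T\ge0$ is injective or has finite rank.* Here $y>0$ and $\sum y=\operatorname{tr}T$, so (SH) applies.

*Case 3: $T\ge0$ has infinite rank and kernel dimension $k\ge1$.* We choose $y$ differently. Take an eigenvalue $0<\mu<\min(\eta,g_1)$. Take $J\subset I$ with $|J|=k+1$, infinite complement, and $\sum_Jx\le\mu$. Raise $x|_J$ so that its sum is $\mu$. By (SH) the result is a diagonal of $\mu\oplus0_k$.

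The remaining summand of $T$ is injective. By (2), its eigenvalues weakly majorize $x|_{I\setminus J}$, with excess $\sigma_+-\mu+\sum_Jx>0$. Apply Case 2 to it. The total increase is $\sigma_+$. ∎

**Lemma 7 (lowering).** *Suppose $\rho\in\mathcal T(A)$, $0\le d\le\rho$, and $\sum(\rho-d)>2(\inf\rho-\inf d)$. Then $d\in\mathcal T(A)$.*

*Proof.* Let $F$ be finite. Suppose $0\le y\le\rho$ on $F$ and
$$\sum_F(\rho-y)\ge2\big(\min_F\rho-\min_Fy\big).\tag{7}$$
The singular values of the $F\times F$ submatrix satisfy the inequalities in (T) with $\rho|_F$, and hence with $y$. So we can replace $\rho|_F$ by $y$, changing only the basis vectors indexed by $F$.

Such moves can be made simultaneously on any collection of disjoint finite sets. Lowering two entries by the same amount always satisfies (7).

Put $\epsilon=\rho-d$. If $\sum\epsilon=\infty$, partition $I$ into finite sets on each of which $\sum\epsilon\ge2\sup\rho$, and use (7).

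Otherwise choose distinct indices $i_1,i_2,\dots$ covering the support of $\epsilon$, with $\epsilon_{i_k}$ nonincreasing. Put
$$t_k=\sum_{l\ge k}(-1)^{l-k}\epsilon_{i_l}\ge0,\qquad\text{so that}\quad t_k+t_{k+1}=\epsilon_{i_k}.$$
Choose $j$ and $N$ with $\sum_{k<N}\epsilon_{i_k}>2(\rho_j-\inf d)$. Make three rounds of moves.

1. On $F=\{j,i_1,\dots,i_N\}$, lower entry $i_k$ by $\epsilon_{i_k}$ for $k<N$, and entry $i_N$ by $t_N$. This satisfies (7).
2. For every even $k>N$, lower entries $i_{k-1}$ and $i_k$ by $t_k$.
3. Do the same for every odd $k>N$.

All intermediate families are at least $d$, and the final one is $d$. ∎

A *partial diagonal* of $A$ is a family $\rho_i=\langle Au_i,v_i\rangle$, where $(u_i)$ and $(v_i)$ are orthonormal systems that need not be complete. Every diagonal of a compression of $|A|$ to a subspace of $(\ker A)^\perp$ is a partial diagonal: take $v_i=Vu_i$.

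The next lemma uses a divergence condition in the spirit of [MT] and a chain of rotations of the kind used in [KW, BJ1].

**Lemma 8 (completion).** *Let $\rho_i=\langle Au_i,v_i\rangle>0$ be a partial diagonal, and let $0\le d\le\rho$. Then $d\in\mathcal T(A)$ in each of the following cases.*

- (a) *At least one system is incomplete, $\sum(1-d_i/\rho_i)=\infty$, and $\|Au_i\|,\|A^*v_i\|\le M\rho_i$ for some constant $M$.*
- (b) *$\inf\rho>0$ and $\sum(\rho-d)=\infty$.*

*Proof.* Part (b) follows from (a), or from Lemma 7 if both systems are complete.

For (a), choose orthonormal bases of the orthogonal complements of the two systems. Partition $I$ into sets $I_x$, one for each vector $x$ in these bases, so that the series diverges on every $I_x$.

Suppose $x$ lies on the domain side, and number $I_x$ as $1,2,\dots$. We keep the $v_k$ and replace the $u_k$ by an orthonormal basis $(e_k)$ of $\overline{\operatorname{span}}\{x,u_1,u_2,\dots\}$.

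Put $x_0=x$. At step $k$, multiply $x_{k-1}$ by a phase so that $\beta=\langle Ax_{k-1},v_k\rangle\ge0$. Put $r=(\rho_k^2+\beta^2)^{1/2}$. Bessel's inequality gives $r\le M\rho_k$. Write
$$\rho_k=r\cos\phi,\qquad\beta=r\sin\phi,\qquad d_k=r\cos\psi,\qquad\phi,\psi\in[0,\pi/2].$$
With $\theta_k=\phi+\psi$, set
$$e_k=\cos\theta_k\,u_k+\sin\theta_k\,x_{k-1},\qquad x_k=-\sin\theta_k\,u_k+\cos\theta_k\,x_{k-1}.$$
Then $\langle Ae_k,v_k\rangle=d_k$, and
$$\sin\theta_k\ge\cos\phi\sin\psi\ge M^{-1}\sqrt{1-d_k/\rho_k}.$$
Hence $\sum\sin^2\theta_k=\infty$.

The vectors $e_1,\dots,e_k,x_k$ form an orthonormal basis of the span of $x,u_1,\dots,u_k$. Let $y$ lie in the span of $x,u_1,\dots,u_j$. For $k>j$, its distance from the span of $e_1,\dots,e_k$ is
$$|\langle y,x_k\rangle|=|\langle y,x_j\rangle|\prod_{l=j+1}^k|\cos\theta_l|\longrightarrow0.$$
So $(e_k)$ is the required basis.

If $x$ lies on the range side, use $A^*$, keeping the $u_k$ and replacing the $v_k$. Since the sets $I_x$ are disjoint, these constructions combine into orthonormal bases of $H$ and $H'$. ∎

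## 6. Sufficiency

### Case (A)

If $\sigma=0$, the conditions give $A\sim S=K_1\oplus0_{z_0}$ with $\dim\ker K_1\in Z_+(a,p)$. Apply Proposition 3.

Let $\sigma>0$. Suppose first that $\dim\ker A=\dim\ker A^*$. Lemma 6 gives $\rho\in\mathcal D(S)\subset\mathcal T(A)$ with $\rho\ge d$ and $\sum(\rho-d)=\sigma$. Both infima are zero, so Lemma 7 applies.

If the two dimensions differ, then $A$ has infinite rank. We have $A\sim\operatorname{diag}(a)\oplus O$, where $O$ is the zero map $\ker A\to\ker A^*$. Choose $N$ and $\kappa>0$ with $\Sigma_n(a)-\Sigma_n(d)\ge\kappa$ for $n>N$. Choose an infinite set $J$ of even integers greater than $N$ with $\sum_Ja_j<\kappa$. Finally, choose distinct indices $(i_j)_{j\in J}$, with infinite complement in $I$, such that $d_{i_j}\le a_j/2$.

Lemma 8(a), with $M=1$, gives $(d_{i_j})\in\mathcal T(\operatorname{diag}(a|_J)\oplus O)$. The remaining summand is positive and injective. Its eigenvalues weakly majorize the remaining entries of $d$ with positive excess, so the case of equal dimensions applies to it.

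### Case (B)

By (i), we may take $A=S$, and $S-\alpha$ is compact. Condition (ii) is equivalent to
$$\Sigma_n(c)-\Delta\le\Sigma_n(b)\qquad(n\ge0).\tag{8}$$
In particular $\Delta\ge0$. Fix $i_1$ with $c_{i_1}=c_{\max}$.

We use the following observation.

**(∗)** *Let $T$ be compact and self-adjoint on $H$, with $s(T_+)=a$ and $b'=s(T_-)$ summable. Let $x$ be a real family on $I$ with $x_+=p$ and $c'=x_-\prec_wb'$, and suppose $\sum b'-\sum c'=\sigma$. If $\sigma=0$, assume also that*
$$\dim\ker T\in|\{i:x_i=0\}|+Z_+(a,p)+Z_-(b',c').\tag{9}$$
*Then $x\in\mathcal D(T)$.*

For $\sigma>0$ this is (BJ). For $\sigma=0$ we have $Z_-(b',c')=Z_+(b',c')$. Divide $\ker T$ according to (9), and apply Proposition 3 to the positive and negative parts.

By (iii) there are three possibilities.

**1. $\Delta=0$.** By (8) and (iv), (∗) applies to $T=S-\alpha$ and $x=d-\alpha$.

**2. $\Delta=2(c_{\max}-b_1)>0$.** The number $\alpha-b_1$ is an eigenvalue of $S$. This is clear if $b_1>0$, and follows from the strictness clause if $b_1=0$.

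Change the sign of one copy of this eigenvalue, obtaining $\widetilde S\sim S$. Change the sign of $d_{i_1}$, obtaining $\widetilde d$. Put $T=\widetilde S-\alpha$ and $x=\widetilde d-\alpha$. Then $b'$ and $c'$ arise from $b$ and $c$ by replacing their largest terms with $2\alpha-b_1$ and $2\alpha-c_{\max}$, which are again largest terms. For $n\ge1$,
$$\Sigma_n(b')-\Sigma_n(c')=\Delta+\Sigma_n(b)-\Sigma_n(c)\ge0,$$
and the limit is $\sigma$.

If $\sigma=0$, condition (9) follows from (iv). For $b_1>0$, none of its terms changes. For $b_1=0$, the kernel dimension drops by one, and $Z_-$ changes from $\{\#c\}$ to $\{\#c-1\}$.

Hence $\widetilde d\in\mathcal D(\widetilde S)$, and so $d\in\mathcal T(S)$.

**3. $\Delta>2(c_{\max}-b_1)_+$.** Put $\ell=\min(c_{\max},b_1)$. For $0\le w\le\ell$ define
$$c^w_{i_1}=\ell,\qquad c^w_i=\min(c_i,w)\quad(i\ne i_1),\qquad h(w)=\sum(c-c^w).$$
The function $h$ is continuous. By (8),
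$$h(\ell)=\sum(c-b_1)_+=\sup_{n\geq0}\big(\Sigma_n(c)-nb_1\big)\le\Delta.$$
Take the least $w$ with $h(w)\le\Delta$, and put $c'=c^w$.

We claim that $c'\prec_wb$. This is clear if $w=0$. If $w>0$, then $h(w)=\Delta$. Let $N=|\{i:c_i\ge w\}|$, so that the $N$ largest terms of $c'$ are $\ell,w,\dots,w$. For $n\ge N$, (8) gives
$$\Sigma_n(c')=\Sigma_n(c)-\Delta\le\Sigma_n(b).$$
Also $\Sigma_1(c')=\ell\le b_1$. On $1\le n\le N$, the function $\Sigma_n(c')$ is affine and $\Sigma_n(b)$ is concave. This proves the claim.

Put $T=S-\alpha$ and $x=p-c'$. The positive excess is $\sigma$, and the negative excess is
$$\sigma_-=\sum b-\sum c'=\sigma-(\Delta-h(w))\in[0,\sigma].$$
We claim that for every $\eta>0$ there is $y\in\mathcal D(T)$ with $x\le y\le x+\eta$ and $\sum(y-x)=\Delta-h(w)$.

For $\sigma>0$ this is Lemma 6. For $\sigma=0$ we have $h(w)=\Delta$, and we take $y=x$ by (∗). Condition (9) follows from (iv):

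- If $w>0$, then $c'$ and $c$ have the same support and the same $R_n$ for large $n$.
- If $w=0$, then $\#b\le\#c'\le1$, and $|\{i:x_i=0\}|+\#c'=z_0+\#c$.

Now $\rho=\alpha+y\in\mathcal D(S)$ satisfies $\rho\ge d$ and $\sum(\rho-d)=\Delta$. Moreover $\inf\rho\le\alpha-\ell+\eta$ and $\inf d=\alpha-c_{\max}$. For small $\eta$,
$$2(\inf\rho-\inf d)\le2(c_{\max}-b_1)_++2\eta<\Delta.$$
Lemma 7 gives $d\in\mathcal T(S)$.

### Case (C1)

Suppose $K$ has infinite rank. Apply Lemma 6 to the restriction of $K$ to $\overline{\operatorname{ran}}K$, with $x=p$. This gives a partial diagonal $\rho=\alpha+y\ge\max(\alpha,d)$ with $\sum(\rho-d)=\sigma+C=\infty$. Lemma 8(b) applies.

Suppose $K$ has finite rank. Then $C=\infty$, and $E(\alpha-\eta,\alpha]$ has infinite rank for every $\eta>0$. Choose $0<\eta_k<\alpha$ with $\sum\eta_k<\sigma$. Inductively choose unit vectors $w_k\in E(\alpha-\eta_k,\alpha]H$ orthogonal to $w_j$ and $Sw_j$ for all $j<k$.

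Let $T$ be the compression of $S-\alpha$ to $\operatorname{ran}K\oplus\overline{\operatorname{span}}\{w_k\}$. Then $s(T_+)=a$ and $\operatorname{tr}T_-<\sigma$. Lemma 6, with $x=p$, gives a partial diagonal $\rho\ge\alpha+p$. Since $\rho-d\ge c$, Lemma 8(b) applies again.

### Case (C2)

Here $C=\infty$ and $\#a\le\#p+z_0\le\#a+z$. Choose a subspace $L$ of dimension $\#p+z_0$ with
$$\operatorname{ran}K\subset L\subset E[\alpha,\infty)H.$$
If $z=\infty$, choose it so that $\ker(S-\alpha)\cap L^\perp$ is infinite-dimensional. By (SH), the entries $d_i\ge\alpha$ form a diagonal of $S|_L$.

Every space $E(\alpha-\eta,\alpha]H\cap L^\perp$ is infinite-dimensional. For the indices with $c_i>0$, choose orthonormal vectors $w_i\in E(\alpha-c_i/2,\alpha]H\cap L^\perp$. Together with the basis of $L$, they give a partial diagonal $\rho\ge\alpha/2$ with $\rho-d\ge c/2$. Lemma 8(b) applies.

This proves Theorem 1 except for (C3).

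## 7. The reduction in (C3)

**Suppose $d^{t_*}\in\mathcal T(A_{t_*})$.** The intervals $(t_{\xi+1},t_\xi]$ for $\xi<\xi_*$ partition $(t_*,\infty]$. Hence
$$A\sim A_{t_*}\oplus\bigoplus_{\xi<\xi_*}S_\xi,\qquad S_\xi=S|_{E(t_{\xi+1},t_\xi]H}.$$
Each $S_\xi-t_{\xi+1}$ is positive, compact, injective and of infinite rank. Its eigenvalues weakly majorize the strictly positive family
$$(d_i-t_{\xi+1})_{t_{\xi+1}<d_i\le t_\xi}$$
with zero excess. Applying (SH) to each summand gives $d\in\mathcal T(A)$.

**Suppose $d\in\mathcal T(A)$.** Regard $A$ as an operator on $\ell^2(I)$ with diagonal $d$. Call $t$ *aligned* if $E[0,t]$ and $E'[0,t]$ both equal the coordinate projection onto $\{i:d_i\le t\}$. In that case $d^t$ is the diagonal of $A_t$. So we are done if $t_*$ is aligned.

The value $t_0=\infty$ is aligned, and an infimum of aligned values is aligned. If $t_*$ is not aligned, there is therefore $\xi<\xi_*$ such that $t_\xi$ is aligned and $t:=t_{\xi+1}$ is not.

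Lemma 5, applied to $(A_{t_\xi},d^{t_\xi})$, gives
$$A_{t_\xi}=(t+K_1)\oplus A_1,\qquad\|A_1\|\le t.$$
Here $A_1$ has diagonal $d^t$, and acts as $t$ times the identity on the reducing subspace indexed by $\{i:d_i=t\}$. It acts in infinite dimensions, since $\sum(t-d_i)_+=\infty$. Because $t$ is not aligned, $k=\dim\ker K_1>0$, and
$$A_t=t1_k\oplus A_1.$$

It suffices to show that $d^t\in\mathcal T(A_t)$ and that $(A_t,d^t)$ is not of type (C3), for then $t=t_*$. Let $\alpha'$ be the essential norm of $A_t$.

If $\alpha'=t$, this pair has $a=p=0$, $C=\infty$ and $z_0\le z$. So (C2) applies.

If $\alpha'<t$, then $k<\infty$ and $A_1$ also has essential norm $\alpha'$. The pair $(A_1,d^t)$ satisfies the necessary conditions already proved. Passing from $A_1$ to $A_t$ adds $k$ terms equal to $t-\alpha'$ to $a$. This preserves weak majorization and, by (2), increases the excess by $k(t-\alpha')>0$. In particular, the new pair is not of type (C3).

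If it falls under (A) or (C1), we are done. Otherwise both pairs fall under (B). The sequences $b,c$ and the kernel and cokernel dimensions are unchanged. Thus (i) and (ii) persist, (iii) becomes strict, and (iv) is vacuous. So $d^t\in\mathcal T(A_t)$.

This completes the proof of Theorem 1. ∎

## 8. Consequences

**Compact operators.** Part (A) shows that when the excess is positive, $d\in\mathcal T(A)$ for *every* compact $A$ with singular values $a$, whatever its kernel and cokernel. When the excess is zero, it lists exactly the admissible dimensions. Taking $A=\operatorname{diag}(a)\oplus0_{z_0}$ recovers the compact theorem of [JLW].

The next result answers [JLW, Question 6.2]. Its last case is their theorem on unitaries.

**Corollary 9.** *Let $A$ be a partial isometry on an infinite-dimensional space, with rank $r$, kernel dimension $n$ and cokernel dimension $m$. A complex sequence $d$ lies in $\mathcal T(A)$ if and only if all $|d_i|\le1$ and the relevant condition below holds.*

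1. *If $r<\infty$: $\ \sum|d_i|\le r$.*
2. *If $r=\infty$, and $n\ne m$ or $n=m=\infty$: $\ \sum(1-|d_i|)=\infty$.*
3. *If $r=\infty$ and $1\le n=m<\infty$: $\ \sum(1-|d_i|)\ge n$.*
4. *If $n=m=0$: $\ \sum(1-|d_i|)\ge2(1-\inf|d_i|)$.*

*Proof.* Assume $d\ge0$. For $r<\infty$ use (A). Its kernel conditions hold because $n=m=z_0+\#p=\infty$.

For $r=\infty$ we have $\alpha=1$, $a=0$ and $z=\infty$, and $B$ is the projection onto $\ker A$. The condition $p\prec_wa$ says $d\le1$, and then $\sigma=0$. If $C=\infty$, then (C2) gives $d\in\mathcal T(A)$.

If $C<\infty$, use (B). Condition (i) says $n=m<\infty$. Condition (ii) reduces to $C\ge n$, since $R_j(c)\ge C-j$. Condition (iv) holds because $z_0+\#c=\infty$. For $n\ge1$, condition (iii) follows from (ii), since $b_1=1$. For $n=0$, it is the inequality in case 4. ∎

Two examples show that the finer conditions in (B) cannot be dropped.

**Strictness in (iii).** Let $S=\operatorname{diag}(1+2^{-j})_{j\ge1}$ and $d=(t,1,1,\dots)$ with $0\le t<1$. Then $\sigma=1$, $\Delta=2-t$ and $2c_{\max}=2-2t$. So $d\in\mathcal T(S)$ exactly when $t>0$, whereas $d\in\mathcal T(S\oplus1)$ also for $t=0$.

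**Condition (iv).** Let $S_k=\operatorname{diag}(1-2^{-j})_{j\ge1}\oplus1_k$ and $d=(0,0,1-2^{-3},1-2^{-4},\dots)$. Conditions (i)–(iii) hold for every $k$, with $\Delta=5/4$. For large $n$ we have $R_n(b)-R_{n+1}(c)=b_{n+1}$, while the right side of (1) is $o(b_{n+1})$. Thus $Z_-(b,c)=\{0\}$, and $d\in\mathcal T(S_k)$ exactly when $k=0$.

## References

[AK] W. Arveson and R. V. Kadison, *Diagonals of self-adjoint operators*, Contemp. Math. 414 (2006), 247–263.

[BJ1] M. Bownik and J. Jasper, *Diagonals of self-adjoint operators I: compact operators*, arXiv:2212.08182.

[BJ2] M. Bownik and J. Jasper, *Diagonals of self-adjoint operators II: non-compact operators*, Math. Ann., doi:10.1007/s00208-024-02910-z.

[BJ3] M. Bownik and J. Jasper, *Diagonals of self-adjoint operators III: the kernel problem for compact operators*, arXiv:2612.05837.

[JLW] J. Jasper, J. Loreaux and G. Weiss, *Thompson's theorem for compact operators and diagonals of unitary operators*, arXiv:1602.08435.

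[KS] M. Kennedy and P. Skoufranis, *Thompson's theorem for II$_1$ factors*, Trans. Amer. Math. Soc. 369 (2017), 1495–1511.

[KW] V. Kaftal and G. Weiss, *An infinite dimensional Schur–Horn theorem and majorization theory*, J. Funct. Anal. 259 (2010), 3115–3162.

[LT] Y. Luan and T.-Y. Tam, *Geometric proofs of Thompson's diagonal theorems*, arXiv:2611.38864.

[LW] J. Loreaux and G. Weiss, *Majorization and a Schur–Horn theorem for positive compact operators, the nonzero kernel case*, J. Funct. Anal. 268 (2015), 703–731.

[MT] V. Müller and Y. Tomilov, *Diagonals of operators and Blaschke's enigma*, Trans. Amer. Math. Soc. 372 (2019), 3565–3595.

[S] F. Y. Sing, *Some results on matrices with prescribed diagonal elements and singular values*, Canad. Math. Bull. 19 (1976), 89–92.

[T] R. C. Thompson, *Singular values, diagonal elements, and convexity*, SIAM J. Appl. Math. 32 (1977), 39–63.

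[Z] G. Zhao, *Stochastic operator algebras: intrinsic cumulant geometry*, arXiv:2606.29292.
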